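\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Deterministic mean field games with control on the acceleration:\\ sharp regularity thresholds and Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider first order mean field games in which the agents choose their acceleration. For couplings bounded in $C^2$, Achdou, Mannucci, Marchi and Tchou proved that there is a solution whose distribution of states has a bounded density and is the image of the initial distribution by the optimal flow. We determine how much regularity each of these two properties requires.

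For Lipschitz couplings, the flow representation holds under a one-sided Osgood condition on spherical means of the running cost, and the density is bounded under a one-sided condition of Laplacian type. Semiconcavity is not needed. Both conditions are sharp in the scale of moduli of continuity. In particular, in dimension at least two, there are monotone games with couplings in every $C^{1,\delta}$, $\delta<1$, whose unique solution is not carried by any flow. We also solve the system with a repulsive Coulomb interaction, in every dimension and for large data.
\end{abstract}

\section{Introduction}

Mean field games (MFGs), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria of differential games with a continuum of small agents. This paper is about deterministic games with a finite horizon $T>0$, in which the state of an agent is a pair $z=(x,v)\in\R^N\times\R^N$ of position and velocity, and the control is the acceleration. The value function $u$ and the distribution of states $m$ solve
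\begin{equation}\label{MFG}
\left\{
\begin{array}{rll}
(i)&-\partial_t u-v\cdot D_xu+\frac12|D_vu|^2-\frac12|v|^2=F[m(t)](x,v,t)&\text{in }\R^{2N}\times(0,T),\\[2pt]
(ii)&\partial_t m+v\cdot D_xm-\diver_v(m\,D_vu)=0&\text{in }\R^{2N}\times(0,T),\\[2pt]
(iii)&m(0)=m_0,\qquad u(\cdot,T)=G[m(T)]&\text{on }\R^{2N}.
\end{array}\right.
\end{equation}
Each agent follows $x'=v$, $v'=\alpha$ and minimizes
\[
\int_0^T\Big(\tfrac12|\alpha|^2+\tfrac12|v|^2+F[m(s)](x,v,s)\Big)ds+G[m(T)](x(T),v(T)).
\]
The optimal feedback is expected to give the differential system
\begin{equation}\label{ODE}
x'(s)=v(s),\qquad v'(s)=-D_vu(x(s),v(s),s).
\end{equation}

Achdou, Mannucci, Marchi and Tchou \cite[Theorem 2.1]{AMMT} proved that \eqref{MFG} has a solution with a bounded density, and that $m$ is the image of $m_0$ by the flow of \eqref{ODE}. They assume that $F[m]$ and $G[m]$ are bounded in $C^2$ and that $m_0$ is H\"older continuous with compact support. The second derivatives are used twice. They make $u$ semiconcave, which bounds the density. They also make the Pontryagin system Lipschitz, which gives a unique optimal trajectory from almost every point.

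Cannarsa and Mendico \cite{CM} treat linear dynamics and general initial measures, with a $C^2$ Lagrangian. State constraints are considered in \cite{AMMT2}. Griffin-Pickering and M\'esz\'aros \cite{GPM} construct variational solutions for increasing local functions of the density in phase space, without a flow representation. For games with control on the velocity, the corresponding theory \cite{C,CH,FS} also rests on second order assumptions, and the recent low regularity result \cite{CCS} keeps semiconcavity in the state. We know of no earlier theorem giving the conclusions of \cite{AMMT} for nonlocal couplings which are not semiconcave.

Our main results are the following.
\begin{enumerate}
\item \emph{Flow representation.} Existence and the flow representation hold for Lipschitz couplings if certain spherical means of $F[m]$ of radius $r$ exceed the value at the centre by at most $Kr^2\lambda(r)^2$, where $\int_0 dr/(r\lambda(r))=\infty$. Nothing more is asked of $G$.
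\item \emph{Bounded density.} If $\lambda$ is bounded and $G$ satisfies the same condition, then $m$ inherits every $L^p$ bound of $m_0$. For costs depending on the position only, the condition is an upper bound on the Laplacian.
\item \emph{Singular interactions.} All these conclusions hold for the repulsive Coulomb interaction, which is neither bounded nor Lipschitz.
\item \emph{Sharpness.} Under a mild regularity condition on $\lambda$, the density bound fails for every unbounded $\lambda$. If $N\ge2$, the flow representation fails whenever the integral above converges.
\end{enumerate}

The main point is the uniqueness of optimal trajectories. Under our assumptions there is no Pontryagin system with a regular right hand side, and we do not use one. We compare an optimal trajectory with random perturbations of itself. Their mean excess cost involves only spherical means of $F$, and it controls the mean square distance between the optimal acceleration and $-D_vu$ in a small box around the trajectory. This bounds from below the time that two optimal trajectories need to double their distance.

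Several ingredients have antecedents. Comparing an optimizer with its translates is the principle of regularity by duality \cite{S}, used in the kinetic setting in \cite{GPM}. Comparing two trajectories through averages on a common ball goes back to Crippa and De Lellis \cite{CDL}. It is known from the Vlasov--Poisson system \cite{M,CISS} that second order equations tolerate the modulus $r\log^2(1/r)$; there the condition is two-sided and bears on the whole force field. Laplacian bounds on a potential are used to bound densities in \cite{LS}, and cones of competitors are used in \cite{C15}. Moving Cantor sets are a known source of counterexamples beyond the Osgood condition, see \cite{CK}.

Section~\ref{s:ass} contains the assumptions and the statements. Section~\ref{s:oc} deals with the optimal control problem and Section~\ref{s:ce} with the continuity equation. The positive results are proved in Section~\ref{s:proofs}, and the counterexamples are built in Section~\ref{s:sharp}.

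\section{Assumptions and main results}\label{s:ass}

Let $\cP_1$ be the set of probability measures on $\R^{2N}$ with finite first moment, with the Monge--Kantorovich distance $\mathbf d_1$. We identify an absolutely continuous measure with its density.

\paragraph{Assumptions (H)}
\begin{itemize}
\item[(H1)] $F:\cP_1\times\R^{2N}\times[0,T]\to\R$ and $G:\cP_1\times\R^{2N}\to\R$ are continuous, and $L$-Lipschitz with respect to $z$ for some constant $L$.
\item[(H2)] $m_0\in\cP_1$ is absolutely continuous.
\end{itemize}

For a continuous function $f$ on $\R^{2N}$ and $a,b\in\R$, set
\[
S_{a,b}f(x,v)=\fint_{\mathbb S^{N-1}}f(x+a\theta,v+b\theta)\,d\theta-f(x,v).
\]
A \emph{gauge} is a nonincreasing function $\lambda:(0,\infty)\to[1,\infty)$. We shall use two conditions, each with a constant $K\ge0$. The first one is
\begin{equation}\label{O}\tag{O$_\lambda$}
S_{a,b}f\le Kr^2\lambda(r)^2\qquad\text{whenever }0<r\le1,\quad |a|\le \frac r{\lambda(r)},\quad |b|\le r.
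\end{equation}
The second one is a bound on partial traces of the Hessian, in the sense of distributions:
\begin{equation}\label{T}\tag{T}
a^2\Delta_xf+2ab\,\diver_xD_vf+b^2\Delta_vf\le K(a^2+b^2)\qquad\text{for all }a,b\in\R.
\end{equation}
The left hand side is the Laplacian of $h\mapsto f(x+ah,v+bh)$ at $h=0$. Hence, by mollification and the mean value inequality, \eqref{T} is equivalent to
\begin{equation}\label{Tmean}
S_{a,b}f\le\frac K{2N}(a^2+b^2)\qquad\text{for all }a,b\in\R.
\end{equation}
Up to the value of $K$, it is condition \eqref{O} with a bounded gauge.

\begin{definition}\label{def}
A pair $(u,m)$ is a solution of \eqref{MFG} if:
\begin{itemize}
\item[1)] $u\in W^{1,\infty}_{\rm loc}(\R^{2N}\times[0,T])$, $|u|\le C(1+|z|^2)$, $m\in C([0,T];\cP_1)$, and (iii) holds;
\item[2)] (i) holds in the viscosity sense;
\item[3)] for a.e.\ $t$, $D_vu(\cdot,t)$ exists $m(t)$-a.e., and (ii) holds in the sense of distributions.
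\end{itemize}
\end{definition}

If $m$ has a bounded density, $(u,m)$ is then a solution in the sense of \cite{AMMT}. As in \cite{AMMT}, a solution of \eqref{ODE} is an absolutely continuous curve on $[0,T]$ such that, for a.e.\ $s$, $u(x(s),\cdot,s)$ is differentiable at $v(s)$ and \eqref{ODE} holds.

\begin{theorem}\label{main}
Assume {\rm(H)}. Assume that the functions $F[m](\cdot,t)$ satisfy \eqref{O}, with $K$ independent of $(m,t)$, for a gauge such that
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{r\lambda(r)}=\infty .
\end{equation}
\begin{enumerate}
\item System \eqref{MFG} has a solution.
\item Let $(u,m)$ be any solution. For a.e.\ $z\in\R^{2N}$, \eqref{ODE} has exactly one solution $t\mapsto\Phi_t(z)$ starting from $z$. It is the unique optimal trajectory from $z$, and $m(t)=(\Phi_t)_\#m_0$ for all $t\in[0,T]$.
\item If all the functions $F[m](\cdot,t)$ and $G[m]$ satisfy \eqref{T} with the same constant $K$, then $m(t)$ is absolutely continuous and, with $\Lambda=NT+K(1+T)(1+T^2)$,
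\[
\|m(t)\|_{L^p}\le e^{(1-1/p)\Lambda t}\|m_0\|_{L^p}\qquad\text{for all }p\in[1,\infty],\ t\in[0,T].
\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Semiconcave functions satisfy \eqref{T}, so Theorem~\ref{main} contains \cite[Theorem 2.1]{AMMT}, whose cost $l(x,v)$ is here included in $F$. Condition \eqref{T} also holds for $f_1(x)+f_2(v)$ when $\Delta f_1,\Delta f_2\le K$. For $N\ge2$ such functions need not be semiconcave: take for $f_1$ the Newtonian potential of a cube. Condition \eqref{O} with $\lambda(r)=1+\log_+(1/r)$ holds if $Df$ has modulus of continuity $Cr\lambda(r)^2$, and also if $f=f(x)$ and $Df$ has modulus $Cr\lambda(r)^4$.
\end{remark}

We say that $G$ is monotone if $\int(G[m_1]-G[m_2])\,d(m_1-m_2)\ge0$ for all $m_1,m_2$, and similarly for $F$ at each time. Strict monotonicity is not needed for uniqueness.

\begin{proposition}\label{uniq}
Under the assumptions of Theorem~\ref{main}, if $F$ and $G$ are monotone, the solution is unique.
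\end{proposition}

The constant $\Lambda$ does not depend on $L$, and this allows singular couplings. Let $\rho[m]$ be the $x$-marginal of $m$. We consider kernels on $\R^N$ such that
\begin{equation}\label{W}
W=W_1+W_2,\qquad 0\le W_1\in W^{1,1}(\R^N),\qquad W_2\text{ is Lipschitz},\qquad \Delta W\le K .
\end{equation}
Examples are the positive multiples of $|x|^{-s}$ for $0<s\le N-2$, of $-\log|x|$ for $N\ge2$, and of $-|x|$. They include the repulsive Coulomb kernel in every dimension.

\begin{theorem}\label{coulomb}
Let $F[m]=F_0[m]+W*\rho[m]$, where $W$ satisfies \eqref{W}, and $F_0,G$ satisfy {\rm(H1)} and, uniformly, \eqref{T}. Let $m_0$ be a bounded probability density with compact support. Then \eqref{MFG} has a solution such that $m$ is bounded with compact support in $\R^{2N}\times[0,T]$, and point 2 of Theorem~\ref{main} holds for this solution.
\end{theorem}

We call a gauge \emph{regular} if it is constant on $[1,\infty)$ and $r^{1/4}\lambda(r)$ is nondecreasing. The next result shows that, among regular gauges, neither threshold in Theorem~\ref{main} can be moved.

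\begin{theorem}\label{sharp}
Let $T>0$ and let $\lambda$ be a regular gauge. In each of the two cases below there are data satisfying {\rm(H)} for which \eqref{MFG} has a unique solution with the stated properties. In these data $m_0\in C_c^\infty$, $G$ is monotone and bounded in $C^2$, and $F=F(v,t)$ is bounded, independent of $m$, and satisfies
\begin{equation}\label{modulus}
|D_vF(v,t)-D_vF(v',t)|\le Cr\lambda(r)^2,\qquad r=|v-v'|>0.
\end{equation}
In particular $F$ satisfies \eqref{O}.
\begin{enumerate}
\item If $\lambda$ is unbounded: $m(t)\notin L^\infty$ for every $t\in(0,T]$.
\item If $N\ge2$ and \eqref{osgood} fails: $m(t)$ is singular for $t$ in an interval, \eqref{ODE} has several solutions from $m_0$-a.e.\ point, and $m(T)$ is not the image of $m_0$ by any measurable selection of these solutions.
\end{enumerate}
\end{theorem}

For instance, $\lambda(r)=(1+\frac1{4\kappa}\log_+\frac1r)^\kappa$ is regular for every $\kappa>0$. So the flow representation holds when $DF$ has modulus $r\log^2(1/r)$, and may fail with $r\log^{2+\eps}(1/r)$. Two questions are not addressed here: the exact threshold for costs depending on $x$ alone, and kernels more singular than the Coulomb one.

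\section{The optimal control problem}\label{s:oc}

In this section and the next, $\ell\in C(\R^{2N}\times[0,T])$ and $g\in C(\R^{2N})$ are given and are $L$-Lipschitz in $z$. A \emph{trajectory} on $[t,T]$ is a curve $\gamma=(x,v)$ with $x\in H^2(t,T;\R^N)$ and $v=x'$. We write $\alpha=v'$ and
\[
c_\gamma(s)=\tfrac12|\alpha(s)|^2+\tfrac12|v(s)|^2+\ell(\gamma(s),s),\qquad J_t(\gamma)=\int_t^Tc_\gamma\,ds+g(\gamma(T)).
\]
The value function is $u(z,t)=\inf\{J_t(\gamma):\gamma(t)=z\}$. By dynamic programming, $s\mapsto u(\gamma(s),s)+\int_t^sc_\gamma$ is nondecreasing along every trajectory, and it is constant exactly when $\gamma$ is optimal.

\subsection{Lipschitz costs}

\begin{lemma}\label{basic}
There is $C=C(L,T)$ such that the following holds.
\begin{enumerate}
\item Optimal trajectories exist from every $(z,t)$, and they satisfy
\[
\|v\|_\infty+\|\alpha\|_\infty+\|\alpha'\|_\infty\le C(1+|v(t)|).
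\]
\item $|u(z,t)-u(z',t)|\le C(1+|v|+|v'|)|z-z'|$, and $u$ is locally Lipschitz in $(z,t)$. It is the unique viscosity solution with at most quadratic growth of
\begin{equation}\label{HJ}
-\partial_tu-v\cdot D_xu+\tfrac12|D_vu|^2-\tfrac12|v|^2=\ell,\qquad u(\cdot,T)=g.
\end{equation}
\item Let $\ell_n\to\ell$ and $g_n\to g$ locally uniformly, with the same constant $L$, and let $z_n\to z$. Any sequence of optimal trajectories for $(\ell_n,g_n)$ from $(z_n,0)$ has a subsequence converging uniformly to an optimal trajectory for $(\ell,g)$ from $(z,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\gamma^0$ be the trajectory from $(z,t)$ with zero acceleration. Since $|\gamma-\gamma^0|\le C\|\alpha\|_{L^2}$,
\[
J_t(\gamma)-J_t(\gamma^0)\ge\tfrac12\|\alpha\|_{L^2}^2-C\|\alpha\|_{L^2}-\tfrac T2|v(t)|^2 .
\]
The direct method gives minimizers, and they satisfy $\|\alpha\|_{L^2}+\|v\|_\infty\le C(1+|v(t)|)$. Perturb the velocity of a minimizer by $\pm\eps\psi$, where $\psi\in H^1$ and $\psi(t)=0$. Letting $\eps\to0$ we find
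\[
\Big|\int_t^T\alpha\cdot\psi'\Big|\le C(1+|v(t)|)\big(\|\psi\|_{L^1}+|\psi(T)|\big).
\]
By the Hahn--Banach theorem, $\int\alpha\cdot\psi'=\int f\cdot\psi+c\cdot\psi(T)$ with $\|f\|_\infty+|c|\le C(1+|v(t)|)$. Thus $\alpha(s)=c+\int_s^Tf$.

2. Using the same control from $z$ and from $z'$ gives the first bound. The Lipschitz bound in time follows from this, point 1 and dynamic programming. Comparison with $\gamma^0$ gives the quadratic growth, and the viscosity property is the usual consequence of dynamic programming. Uniqueness follows, as in \cite[Proposition 3.1]{AMMT}, from \cite[Theorem 2.1]{DLL}. That theorem is the comparison principle between sub- and supersolutions of quadratic growth, for Lipschitz dynamics and continuous costs of quadratic growth which are quadratically coercive in the control.

3. By point 1 the accelerations converge uniformly along a subsequence. Pass to the limit in the optimality inequality, keeping the control of the competitor fixed.
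\end{proof}

The optimal synthesis needs no semiconcavity; compare \cite[Section 3]{AMMT}.

\begin{lemma}\label{synthesis}
A curve on $[0,T]$ is an optimal trajectory if and only if it solves \eqref{ODE}. In this case $D_vu(\gamma(s),s)$ exists for every $s\in(0,T)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be optimal on $[t,T]$ and let $s\in[t,T)$. Fix $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=0$ and $\phi'(0)=1$. For small $w\in\R^N$, set $\tau=|w|^{1/2}$ and $\xi(\sigma)=\tau\phi((\sigma-s)/\tau)w$. The trajectory $\gamma+(\xi,\xi')$ passes through $(x(s),v(s)+w)$ at time $s$. Since $\alpha$ and $\ell$ are Lipschitz, its running cost on $[s,s+\tau]$ exceeds that of $\gamma$ by
\[
\alpha(s)\cdot\int_s^{s+\tau}\xi''+O\big(\tau|w|+|w|^2/\tau\big)=-\alpha(s)\cdot w+O(|w|^{3/2}).
\]
Therefore
\begin{equation}\label{super}
u(x(s),v(s)+w,s)\le u(\gamma(s),s)-\alpha(s)\cdot w+O(|w|^{3/2}).
\end{equation}
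If $s>t$, the excess on $[s-\tau,s]$ is $\alpha(s)\cdot w+O(|w|^{3/2})$, and dynamic programming from $(\gamma(s-\tau),s-\tau)$ gives the reverse of \eqref{super}. So $D_vu(\gamma(s),s)=-\alpha(s)$ for $s\in(t,T)$. By \eqref{super}, this also holds at $s=t$ if the derivative exists there.

Conversely, let $\gamma$ solve \eqref{ODE}. It is Lipschitz, because $|D_vu|\le C(1+|v|)$. Take a time $s$ at which $\gamma$ and $u(\gamma(\cdot),\cdot)$ are differentiable and \eqref{ODE} holds. Let $\gamma^*$ be optimal from $(\gamma(s),s)$. Its initial acceleration is $-D_vu(\gamma(s),s)=v'(s)$, so $\gamma^*(s+\eps)-\gamma(s+\eps)=o(\eps)$. Since $u$ is locally Lipschitz,
\[
\frac d{ds}u(\gamma(s),s)=\frac{d}{d\sigma}\Big|_{\sigma=s^+}u(\gamma^*(\sigma),\sigma)=-c_{\gamma^*}(s)=-c_\gamma(s).
\]
Integrating in $s$ shows that $\gamma$ is optimal.
\end{proof}

We shall also use the following inequality. Let $\zeta$ be a trajectory on $[0,T]$ with bounded acceleration $\alpha_\zeta$, and suppose that $u$ is differentiable at $(\zeta(t),t)$ for a.e.\ $t$ in an interval $I$. Then
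\begin{equation}\label{calib}
\frac12\int_I|\alpha_\zeta(t)+D_vu(\zeta(t),t)|^2dt\le J_0(\zeta)-u(\zeta(0),0).
\end{equation}
Indeed, $\frac d{dt}u(\zeta(t),t)+c_\zeta(t)$ is nonnegative a.e.\ in $(0,T)$. On $I$ it equals $\frac12|\alpha_\zeta+D_vu|^2$ a.e., by \eqref{HJ}.

\subsection{Uniqueness of optimal trajectories}

\begin{proposition}\label{ae}
Assume that the functions $\ell(\cdot,t)$ satisfy \eqref{O} with the same constant $K$, and that \eqref{osgood} holds. Then for a.e.\ $z\in\R^{2N}$ there is only one optimal trajectory from $(z,0)$.
\end{proposition}

Fix $T'\in(0,T)$ and $\chi\in C_c^\infty(-1,3)$ with $\chi=1$ on $[0,2]$. Choose $c_0\in(0,1]$ such that $\chi(s)$, $s\chi(s)$ and their first derivatives are bounded by $1/c_0$. For $k\ge0$ set
\[
r_k=2^{-k},\qquad \tau_k=\min\Big\{\frac1{\lambda(r_k)},\frac{T-T'}3\Big\},\qquad R_k=\frac{c_0r_k}8,
\]
and
\[
Q_k=\{(y,w)\in\R^{2N}:|y|\le\tau_kR_k,\ |w|\le R_k\}.
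\]
The sequence $\tau_k$ is nonincreasing, so $Q_{k+1}\subset\frac12Q_k$. By \eqref{osgood}, $\sum_k\tau_k=\infty$.

\begin{lemma}\label{key}
Under the assumptions of Proposition~\ref{ae}, there are $C=C(N,K)$ and continuous functions $A_k\ge1$ on $\R^{2N}$, bounded in $L^1_{\rm loc}$ uniformly in $k$, with the following property. Let $\gamma,\tilde\gamma$ be optimal from $(z,0)$, and let $I\subset[0,T']$ be an interval of length at most $\tau_k$ on which $\gamma-\tilde\gamma\in Q_k$. Then
\begin{equation}\label{two}
\int_I|\alpha-\tilde\alpha|^2dt\le CA_k(z)\frac{r_k^2}{\tau_k}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$ from $r,\tau,Q$.

\emph{Step 1: a random perturbation.} Let $j\ge0$ be an integer with $j\tau\le T'$, and let $I_j=[j\tau,(j+2)\tau]$. Let $h_1,h_2$ be independent and uniformly distributed in the unit ball of $\R^N$. Define
\[
\xi(t)=c_0r\tau\,\chi(s)(h_1+sh_2),\qquad s=\frac t\tau-j,\qquad Y=(\xi,\xi').
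\]
Then $Y$ vanishes outside an interval of length $4\tau$, $Y(T)=0$, and $\xi''=0$ on $I_j$. If $j\ge1$ then $Y(0)=0$. If $j=0$ then $Y(0)=Y_0:=c_0r(\tau h_1,h_2)$.

At each time, $Y=(a_1h_1,b_1h_1)+(a_2h_2,b_2h_2)$ with deterministic coefficients $|a_i|\le r\tau\le r/\lambda(r)$ and $|b_i|\le r$. Given $|h_1|$ and $|h_2|$, the directions of $h_1,h_2$ are independent and uniform. Two applications of \eqref{O} give
\[
\E\,\ell(\gamma(t)+Y(t),t)-\ell(\gamma(t),t)\le2Kr^2\lambda(r)^2\le 2Kr^2/\tau^2 .
\]
In the quadratic part of the cost, the terms linear in $\xi$ have mean zero, and $|\xi'|+|\xi''|\le Cr/\tau$. Hence $\E J_0(\gamma+Y)\le u(z,0)+Cr^2/\tau$. Set
\[
D_k(z)=\frac\tau{r^2}\big(u(z,0)-\E\,u(z+Y_0,0)\big),\qquad A_k=1+|D_k|.
\]
We have proved that
\begin{equation}\label{excess}
0\le\E\big[J_0(\gamma+Y)-u(z+Y(0),0)\big]\le\big(C+\mathbf 1_{\{j=0\}}D_k(z)\big)\frac{r^2}\tau .
\end{equation}

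\emph{Step 2: the bound on $A_k$.} Taking $j=0$ in \eqref{excess} gives $D_k\ge-C$ everywhere. Let $0\le\varphi\in C_c^\infty(\R^{2N})$. Since $\E Y_0=0$, $|Y_0|\le2r$ and $\tau\le1$,
\[
\int D_k\varphi\,dz=\frac\tau{r^2}\int u(z,0)\big(\varphi(z)-\E\varphi(z-Y_0)\big)dz\le C_\varphi ,
\]
with $C_\varphi$ independent of $k$. Together with the lower bound, this bounds $D_k$ in $L^1_{\rm loc}$.

\emph{Step 3: the acceleration is close to the feedback nearby.} For $t\in I_j$ we have $Y(t)=c_0r(\tau(h_1+sh_2),h_2)$ with $s\in[0,2]$. This vector is uniformly distributed on a set of volume $4^{2N}|2Q|$. The set contains $2Q$, because the points of $2Q$ correspond to $|h_2|\le\frac14$ and $|h_1|\le\frac34$. By the theorems of Rademacher and Fubini, almost surely $u$ is differentiable at $(\gamma(t)+Y(t),t)$ for a.e.\ $t\in I_j$. On $I_j$ the acceleration of $\gamma+Y$ is $\alpha$. So \eqref{calib} and \eqref{excess} yield
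\begin{equation}\label{one}
\int_{I_j}\fint_{\gamma(t)+2Q}|\alpha(t)+D_vu(y,t)|^2dy\,dt\le CA_k(z)\frac{r^2}\tau .
\end{equation}

\emph{Step 4: two trajectories.} The interval $I$ lies in one of the $I_j$. For $t\in I$, the box $\gamma(t)+Q$ lies in both $\gamma(t)+2Q$ and $\tilde\gamma(t)+2Q$. Average the inequality
\[
|\alpha(t)-\tilde\alpha(t)|^2\le2|\alpha(t)+D_vu(y,t)|^2+2|\tilde\alpha(t)+D_vu(y,t)|^2
\]
over $y$ in this box, integrate over $I$, and apply \eqref{one} to $\gamma$ and to $\tilde\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ae}]
Let $\sigma_n=\sum_{k\le n}\tau_k$. The averages $\bar A_n=\sigma_n^{-1}\sum_{k\le n}\tau_kA_k$ are bounded in $L^1_{\rm loc}$. By Fatou's lemma, $\liminf_n\bar A_n(z)<\infty$ for a.e.\ $z$. By the Cauchy--Schwarz inequality, $\sum_{k\le n}\tau_k/A_k\ge\sigma_n/\bar A_n$. Since $\sigma_n\to\infty$,
\begin{equation}\label{diverge}
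\sum_k\frac{\tau_k}{A_k(z)}=\infty\qquad\text{for a.e. }z.
\end{equation}

Fix such a $z$. Suppose that two optimal trajectories $\gamma,\tilde\gamma$ from $(z,0)$ differ somewhere on $[0,T']$, and write $\gamma-\tilde\gamma=(y,w)$, so that $y'=w$. For large $k$, let $t_k\in(0,T']$ be the first time at which $(y,w)\in\partial Q_k$, and let $\delta_k=t_k-t_{k+1}>0$. On $[t_{k+1},t_k]$ the difference stays in $Q_k$, and at time $t_{k+1}$ it belongs to $\frac12Q_k$. There are two cases.
\begin{itemize}
\item If $|y(t_k)|=\tau_kR_k$, then $\tau_kR_k/2\le R_k\delta_k$, so $\delta_k\ge\tau_k/2$.
\item If $|w(t_k)|=R_k$, then either $\delta_k>\tau_k$, or \eqref{two} applies and gives
\[
\frac{R_k^2}4\le\delta_k\int_{t_{k+1}}^{t_k}|\alpha-\tilde\alpha|^2dt\le C\delta_kA_k(z)\frac{r_k^2}{\tau_k}.
\]
\end{itemize}
In all cases $\delta_k\ge c\,\tau_k/A_k(z)$, with $c>0$ independent of $k$. Since $\sum\delta_k\le T$, this contradicts \eqref{diverge}. We conclude by letting $T'\to T$ along a sequence.
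\end{proof}

We denote by $\Phi(z)=(\Phi_t(z))_{t\in[0,T]}$ the optimal trajectory from $(z,0)$ when it is unique. By Lemma~\ref{basic}-3, $\Phi$ is continuous on its domain, hence measurable.

\section{The continuity equation}\label{s:ce}

We now study
\begin{equation}\label{CE}
\partial_t\mu+v\cdot D_x\mu-\diver_v(\mu\,D_vu)=0,\qquad\mu(0)=\mu_0\in\cP_1,
\end{equation}
for $\mu\in C([0,T];\cP_1)$, in the sense of Definition~\ref{def}-3). Let $\Gamma=C([0,T];\R^{2N})$ and $e_t(\gamma)=\gamma(t)$.

\begin{proposition}\label{repr}
A curve $\mu$ solves \eqref{CE} if and only if $\mu(t)=(e_t)_\#\eta$ for a probability measure $\eta$ on $\Gamma$ which is concentrated on optimal trajectories and satisfies $(e_0)_\#\eta=\mu_0$. In particular, under the assumptions of Proposition~\ref{ae} and for $\mu_0$ absolutely continuous, the only solution is $\mu(t)=(\Phi_t)_\#\mu_0$.
\end{proposition}

\begin{proof}
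Given $\eta$, Lemma~\ref{basic}-1 shows that $\mu$ is Lipschitz with values in $\cP_1$. Lemma~\ref{synthesis} and the chain rule give \eqref{CE}.

For the converse we use the superposition principle \cite[Theorem 3.4]{AC}, as in \cite{CH,AMMT}. It states that a narrowly continuous curve of probability measures solving $\partial_t\mu+\diver(b\mu)=0$, with $b$ Borel and $|b|/(1+|z|)$ integrable for $d\mu(t)\,dt$, has the form $(e_t)_\#\eta$, with $\eta$ concentrated on integral curves of $b$. We apply it to $b=(v,-D_vu)$, where $D_vu$ is set to $0$ at the points where it does not exist. This field has linear growth. By Fubini's theorem, $\eta$-a.e.\ curve avoids those points for a.e.\ time. It is thus a solution of \eqref{ODE}, and it is optimal by Lemma~\ref{synthesis}.
\end{proof}

\begin{proposition}\label{density}
Assume that $g$ and all the functions $\ell(\cdot,t)$ satisfy \eqref{T} with constant $K$, and let $\Lambda$ be as in Theorem~\ref{main}. Then the image of the Lebesgue measure by $\Phi_t$ has a density bounded by $e^{\Lambda t}$.
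\end{proposition}

\begin{proof}
Let $\gamma$ be optimal from $(z,t)$. For $b\in\R$ and $\theta\in\mathbb S^{N-1}$, the trajectory $\gamma(s)+((s-t)b\theta,b\theta)$ has the same acceleration as $\gamma$. Averaging its cost over $\theta$ and using \eqref{Tmean}, we get
\[
S_{0,b}u(\cdot,t)(z)\le\frac T2b^2+\frac K{2N}(1+T)(1+T^2)b^2=\frac\Lambda{2N}b^2 .
\]
Hence $\Delta_vu(\cdot,t)\le\Lambda$ in the sense of distributions.

Let $u_\eps$ be a mollification of $u$ in $z$. The field $(v,-D_vu_\eps)$ is smooth in $z$, has linear growth uniformly in $\eps$, and its divergence is at least $-\Lambda$. Let $\mu_0$ be the normalized Lebesgue measure on a ball $B$, and let $\mu_\eps(t)$ be its image by the flow of this field. Then $\mu_\eps(t)\le e^{\Lambda t}/|B|$. The curves $\mu_\eps$ are equi-Lipschitz in $\cP_1$ and are supported in a fixed compact set. Along a subsequence, they converge in $C([0,T];\cP_1)$ and weakly-$*$ in $L^\infty$ to some $\mu$. Since $D_vu_\eps\to D_vu$ in $L^1_{\rm loc}$, $\mu$ solves \eqref{CE}. By Proposition~\ref{repr}, $(\Phi_t)_\#\mu_0=\mu(t)\le e^{\Lambda t}/|B|$. Multiply by $|B|$ and let $B$ increase to $\R^{2N}$.
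\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
1. For $m\in C([0,T];\cP_1)$, let $u^m$ and $\Phi^m$ be the value function and the optimal flow for $\ell(z,t)=F[m(t)](z,t)$ and $g=G[m(T)]$. Set $\mathcal T(m)(t)=(\Phi^m_t)_\#m_0$. By Lemma~\ref{basic}, there is $M\ge1$ independent of $m$ such that optimal trajectories satisfy $|\gamma|+|\gamma'|\le M(1+|\gamma(0)|)$. Let $\mathcal C$ be the set of curves $m$ such that, for all $s,t\in[0,T]$ and $R\ge0$,
\begin{gather*}
\mathbf d_1(m(t),m(s))\le M|t-s|\int(1+|z|)\,dm_0,\\
\int(|z|-R)_+\,dm(t)\le\int\big(M(1+|z|)-R\big)_+\,dm_0 .
\end{gather*}
This set is convex and closed. The second condition makes the first moments uniformly integrable, so $\mathcal C$ is compact by Ascoli's theorem. Moreover $\mathcal T$ takes its values in $\mathcal C$.

If $m_n\to m$ in $\mathcal C$, the costs converge locally uniformly by (H1). By Lemma~\ref{basic}-3 and Proposition~\ref{ae}, $\Phi^{m_n}(z)\to\Phi^m(z)$ in $\Gamma$ for a.e.\ $z$. By dominated convergence, $\mathcal T(m_n)\to\mathcal T(m)$. Schauder's theorem gives a fixed point $m$, and $(u^m,m)$ is a solution by Lemma~\ref{basic}-2 and Proposition~\ref{repr}.

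2. If $(u,m)$ is a solution, then $u=u^m$ by Lemma~\ref{basic}-2. The claims follow from Lemma~\ref{synthesis} and Propositions~\ref{ae} and~\ref{repr}.

3. By Proposition~\ref{density}, preimages of null sets by $\Phi_t$ are null, so $m(t)$ is absolutely continuous. For $\varphi\ge0$ and $1/p+1/p'=1$,
\[
\int\varphi\,dm(t)=\int(\varphi\circ\Phi_t)\,m_0\,dz\le e^{\Lambda t/p'}\|\varphi\|_{L^{p'}}\|m_0\|_{L^p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniq}]
This is the Lagrangian form of the argument of \cite{LL}. Consider two solutions, with costs $J^1,J^2$ and flows $\Phi^1,\Phi^2$. The function
\[
\big[J^1(\Phi^2(z))-J^1(\Phi^1(z))\big]+\big[J^2(\Phi^1(z))-J^2(\Phi^2(z))\big]
\]
is a sum of two nonnegative terms. Only the couplings contribute to it, and by monotonicity its integral against $m_0$ is nonpositive. So $\Phi^2(z)$ is optimal for $J^1$ for $m_0$-a.e.\ $z$. By Proposition~\ref{ae}, $\Phi^1=\Phi^2$ $m_0$-a.e. Hence the distributions coincide, and so do the value functions.
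\end{proof}

\begin{proof}[Proof of Theorem~\ref{coulomb}]
Let $W^\eps=W_1^\eps+W_2^\eps$ be a mollification of $W$. The coupling $F_0[m]+W^\eps*\rho[m]$ satisfies (H1), and it satisfies \eqref{T} with a constant independent of $\eps$. Theorem~\ref{main} provides solutions $(u_\eps,m_\eps)$ with $\|m_\eps\|_\infty\le C$. Here and below, $C$ does not depend on $\eps$. Write $\rho_\eps(t)=\rho[m_\eps(t)]$.

\emph{Step 1: the velocities are bounded.} Let $\cE$ be the supremum of $\|\alpha\|_{L^2(0,T)}$ over the optimal trajectories starting from the support of $m_0$. It is finite by Lemma~\ref{basic}. We show that $\cE\le C$, and we may assume $\cE>0$. Such a trajectory, starting from $(x_0,v_0)$, satisfies $|x(t)-x_0-tv_0|\le\cE t^{3/2}$. Since $m_0$ is bounded with compact support, for every $y\in\R^N$ and $r>0$,
\begin{equation}\label{balls}
\rho_\eps(t)(B_r(y))\le m_0\big\{|x_0+tv_0-y|\le r+\cE t^{3/2}\big\}\le C\big(r+\cE t^{3/2}\big)^N .
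\end{equation}

Fix one such trajectory $\gamma$. Let $\theta\in(0,1)$, $\nu=\frac32+\frac1{2N}$, and let $h$ be uniform in the unit ball of $\R^N$. Consider the competitor $\gamma_h$ with position
\[
x_h(t)=x_0+tv_0+\theta\cE t^\nu h .
\]
Its acceleration has $L^2$ norm at most $C\theta\cE$, because $\nu>3/2$. By \eqref{balls} with $r=\theta\cE t^\nu$,
\[
\E\,(W_1^\eps*\rho_\eps(t))(x_h(t))\le\|W_1\|_{L^1}\sup_y\frac{\rho_\eps(t)(B_r(y))}{|B_r|}\le C\theta^{-N}t^{-1/2}.
\]
The costs coming from $F_0$, $W_2^\eps$ and $G$ are Lipschitz uniformly in $\eps$. Let $J^*$ be their total along the trajectory with zero acceleration. Using $W_1^\eps\ge0$, we obtain
\[
J^*+\tfrac12\|\alpha\|_{L^2}^2-C\|\alpha\|_{L^2}\le J_0(\gamma)\le\E J_0(\gamma_h)\le J^*+C\big(1+\theta^2\cE^2+\theta^{-N}\big).
\]
Taking the supremum over $\gamma$ gives $\cE^2\le C(1+\theta^2\cE^2+\theta^{-N})$, with $C$ independent of $\theta$. A small fixed $\theta$ yields $\cE\le C$.

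\emph{Step 2: passing to the limit.} By Step 1, the $m_\eps$ are supported in a fixed compact set. Hence $\|\rho_\eps\|_\infty\le C$, and
\[
\|D(W^\eps*\rho_\eps(t))\|_\infty\le C\|DW_1\|_{L^1}+\mathrm{Lip}(W_2).
\]
So Lemma~\ref{basic} applies with a constant $L$ independent of $\eps$. Along a subsequence, $m_\eps\to m$ in $C([0,T];\cP_1)$, and $m$ is bounded with compact support. Approximating $W_1$ in $L^1$ by Lipschitz functions and using the bound on $\rho_\eps$, we see that $W^\eps*\rho_\eps\to W*\rho[m]$ locally uniformly in $(x,t)$. The limit costs are thus continuous and Lipschitz in $z$, and they satisfy \eqref{T}. Let $u$ and $\Phi$ be their value function and flow. By Lemma~\ref{basic}-3 and Proposition~\ref{ae}, the optimal flows converge to $\Phi$ a.e. Therefore $m(t)=(\Phi_t)_\#m_0$, and we conclude with Lemma~\ref{synthesis} and Proposition~\ref{repr}.
\end{proof}

\section{Sharpness of the assumptions}\label{s:sharp}

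This section proves Theorem~\ref{sharp}. Let $\lambda$ be a regular gauge. Then $r\lambda(r)^2$ is nondecreasing and tends to $0$ with $r$. Moreover $\lambda$ is locally Lipschitz, with $|\lambda'(r)|\le\lambda(r)/(4r)$.

\paragraph{Prescribing the optimal trajectories.}
Fix $\zeta\in C_c^\infty(\R^N)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{|v|\le2\sqrt N\}$. Given $w\in C^1(\R^N\times[0,T])$ with $w(\cdot,T)=0$, set
\begin{equation}\label{Fw}
F(v,t)=-\partial_tw+\tfrac12|D_vw|^2-\tfrac12\zeta(v)|v|^2 .
\end{equation}
The total running cost of a trajectory on $[0,T]$ is then
\begin{equation}\label{J0}
J^0(\gamma)=w(v(0),0)+\frac12\int_0^T\Big(|v'+D_vw(v,t)|^2+(1-\zeta(v))|v|^2\Big)dt .
\end{equation}
In both examples, the solutions of
\begin{equation}\label{grad}
v'=-D_vw(v,t)
\end{equation}
which start from the support of $m_0$ stay in $\{|v|\le2\sqrt N\}$. They are therefore exactly the minimizers of $J^0$.

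Let $\beta(s)$ be the product of $\int_0^s\lambda(|\sigma|)\,d\sigma$ and a smooth, even, nonnegative cut-off function equal to $1$ on $[-2\sqrt N,2\sqrt N]$. Let $\psi(s)=\int_0^s\beta$. For $0<s\le2\sqrt N$ we have $s\lambda(s)\le\beta(s)\le\frac43s\lambda(s)$. The functions $\psi$ and $\beta^2$ are bounded and $C^1$, with bounded and absolutely continuous derivatives. Their second derivatives are at most $C\lambda(|s|)^2$ in absolute value, and $\int_{-r}^r\lambda(|s|)^2ds\le4r\lambda(r)^2$. Consequently:
\begin{equation}\label{profile}
\begin{array}{c}
\text{if $w=\chi(t)\psi(v\cdot e)$, with $\chi$ smooth and $|e|=1$,}\\
\text{then $F$ is bounded, Lipschitz in $v$, and satisfies \eqref{modulus}.}
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}, point 1]
Take $w=(T-t)\psi(v_1)$ and $G=0$. Let $m_0\in C_c^\infty$ be supported in the unit ball and positive at the origin. The optimal trajectories solve $v_1'=-(T-t)\beta(v_1)$, and the other components of $v$ are constant. They are unique, because $\beta$ is increasing on $[-1,1]$. By Proposition~\ref{repr}, the solution of \eqref{MFG} is unique.

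For small $r$, the agents with $|v_1(0)|\le r$ have mass at least $cr$. At time $t$ they lie in a fixed compact set. Since $\beta(s)\ge s\lambda(r)$ on $[0,r]$, they also satisfy $|v_1(t)|\le re^{-\lambda(r)(Tt-t^2/2)}$. Hence $\|m(t)\|_\infty\ge c\,e^{\lambda(r)(Tt-t^2/2)}$, and the right hand side tends to infinity as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}, point 2]
Let $m_0\in C_c^\infty$ be a probability density supported in $\R^N\times[0,1]^N$. We first squeeze the velocities onto a thin set. We then flatten this set onto a hyperplane, in such a way that almost every agent can still be identified. Finally we let each agent leave the hyperplane on either side.

\emph{Step 1: the interval $[0,T/3]$.} Let $p=16^{-N}$ and $q=1-p$. Let $\mathcal I_0=\{[0,1]\}$, and obtain $\mathcal I_{n+1}$ by cutting each $[a,a+d]\in\mathcal I_n$ at $a+pd$. The intervals of $\mathcal I_n$ have length at most $q^n$. Since \eqref{osgood} fails, $\sum_n1/\lambda(q^n)<\infty$. So there are times $0=t_0<t_1<\dots\to T/3$ with $t_{n+1}-t_n=c/\lambda(q^n)$.

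On $[t_n,t_{n+1}]$, choose a smooth function $\vartheta(t)$ which decreases from $1/2$ to $p$, is constant near both endpoints, and satisfies $|\vartheta'|\le C\lambda(q^n)$ and $|\vartheta''|\le C\lambda(q^n)^2$. On each $[a,a+d]\in\mathcal I_n$, let $H(\cdot,t)$ be the tent function which vanishes at $a$ and $a+d$ and equals $1$ at $a+\vartheta(t)d$. There, set
\[
b(y,t)=d\,\vartheta'(t)H(y,t),\qquad f(y,t)=d\,\vartheta''(t)H(y,t),
\]
and let $b=f=0$ for $y\notin[0,1]$. Between $t_n$ and $t_{n+1}$, the flow of $b$ maps the two halves of $[a,a+d]$ affinely onto its two pieces in $\mathcal I_{n+1}$. The function $H$ is constant along this flow, so $\partial_tb+b\,\partial_yb=f$ a.e. Therefore $w_1(y,t)=-\int_0^yb(y',t)\,dy'$ is $C^1$, and
\[
-\partial_tw_1+\tfrac12|\partial_yw_1|^2=\int_0^yf(y',t)\,dy' .
\]
We have $|f|\le Cq^n\lambda(q^n)^2$ and $|\partial_yf|\le C\lambda(q^n)^2$. Thus, for $r=|y-y'|$,
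\[
|f(y,t)-f(y',t)|\le C\min\{r,q^n\}\lambda(q^n)^2\le Cr\lambda(r)^2 .
\]
The last inequality uses that $\lambda$ is nonincreasing if $r\le q^n$, and that $r\lambda(r)^2$ is nondecreasing otherwise. Both $b$ and $f$ tend to $0$ uniformly as $t\to T/3$. We set $w(v,t)=\sum_iw_1(v_i,t)$ for $t<T/3$. Note that $w(\cdot,0)=0$.

Up to time $T/3$, equation \eqref{grad} has a unique flow. Let $\Theta:[0,1]^N\to[0,1]^N$ be its value at $T/3$. In each coordinate, $\Theta$ maps the dyadic intervals of generation $n$ increasingly onto those of $\mathcal I_n$, so it is a homeomorphism. A dyadic interval whose binary code has $j$ zeros is sent to an interval of length $p^jq^{n-j}$.

\emph{Step 2: choice of a direction.} Let $E_n$ be the union of the closed dyadic cubes of generation $n$ whose $N$ codes all have at least $n/3$ zeros. By the law of large numbers, the $\sigma$-compact set $E=\bigcup_k\bigcap_{n\ge k}E_n$ has full measure in $[0,1]^N$. The set $\Theta(E_n)$ is covered by $2^{nN}$ sets of diameter at most $\sqrt Np^{n/3}$, and $2^Np^{1/3}<1$. Hence $\Sigma=\Theta(E)$ satisfies $\mathcal H^1(\Sigma)=0$.

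For $y\in\Sigma$, the radial projection from $y$ is locally Lipschitz away from $y$. Since $N\ge2$, it follows that, for a.e.\ $e\in\mathbb S^{N-1}$, the line $y+\R e$ meets $\Sigma$ only at $y$. By Fubini's theorem we can fix $e$ such that this holds at $y=\Theta(v)$ for all $v$ in a Borel set $E'\subset E$ of full measure. If $\pi$ is the orthogonal projection onto $e^\perp$, then $\pi\circ\Theta$ is injective on $E'$.

\emph{Step 3: the interval $[T/3,T]$.} Since \eqref{osgood} fails, $M=\int_0^{\sqrt N}ds/\beta(s)$ is finite. Choose $\chi\in C_c^\infty(T/3,T)$ which is nonnegative with integral $2M$ on $[T/3,2T/3]$, and nonpositive with integral $-M$ on $[2T/3,T]$. Set $w=\chi(t)\psi(v\cdot e)$ for $t\ge T/3$. By Step 1 and \eqref{profile}, $w$ is $C^1$, and the function $F$ in \eqref{Fw} is continuous, bounded, Lipschitz in $v$, and satisfies \eqref{modulus}.

On this interval, \eqref{grad} leaves $\pi v$ constant, and $s=v\cdot e$ solves $s'=-\chi(t)\beta(s)$ with $|s(T/3)|\le\sqrt N$. So $s$ vanishes for all agents on a common interval of times ending at $2T/3$. Afterwards $|s|\le s^*$, where
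\[
\int_0^{s^*(t)}\frac{d\sigma}{\beta(\sigma)}=\int_{2T/3}^t|\chi| ,\qquad\text{so that}\quad s^*(T)=\sqrt N .
\]
The functions $\pm s^*$ are solutions, and they are the only ones which end at $\pm\sqrt N$. Let $\gamma^\pm(z)$ be the two corresponding trajectories from $z$. The maps $z\mapsto\gamma^\pm(z)(T)$ are continuous, and each is injective on $\R^N\times E'$. Indeed, $\pi v(T)=\pi\Theta(v(0))$ determines $v(0)$, hence the whole curve $v$, and then $x(T)$ determines $x(0)$.

\emph{Step 4: the game.} Set
\[
\bar\eta=\tfrac12\gamma^+_\#m_0+\tfrac12\gamma^-_\#m_0,\qquad\bar m(t)=(e_t)_\#\bar\eta,\qquad G[m]=k*(m-\bar m(T)),
\]
where $k$ is a Gaussian on $\R^{2N}$. This coupling is smooth and strictly monotone. Since $G[\bar m(T)]=0$, \eqref{J0} and Proposition~\ref{repr} show that $\bar m$, with its value function, solves \eqref{MFG}. By Step 3, $\bar m(t)$ is carried by $\{v\cdot e=0\}$ for an interval of times. By Lemma~\ref{synthesis}, both $\gamma^+(z)$ and $\gamma^-(z)$ solve \eqref{ODE}.

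Now let $\eta$ be any probability measure on $\Gamma$ with $(e_0)_\#\eta=m_0$ which is concentrated on optimal trajectories for the terminal cost $G[m_T]$, where $m_T=(e_T)_\#\eta$. We claim that $\eta=\bar\eta$. We have $J^0\ge0$, and $J^0=0$ $\bar\eta$-a.e. Comparing the mean costs of $\eta$ and $\bar\eta$ gives
\[
\int J^0d\eta+\int k*(m_T-\bar m(T))\,d(m_T-\bar m(T))\le0 .
\]
Both terms are nonnegative, so both vanish. Thus $m_T=\bar m(T)$, and $\eta$-a.e.\ curve solves \eqref{grad} and ends with $v\cdot e=\pm\sqrt N$. Hence $\eta=\gamma^+_\#(\theta m_0)+\gamma^-_\#((1-\theta)m_0)$ for some Borel function $\theta$ with values in $[0,1]$. Restrict the identity $m_T=\bar m(T)$ to $\{v\cdot e>0\}$. It says that $\theta m_0$ and $\frac12m_0$ have the same image by $z\mapsto\gamma^+(z)(T)$. This map is injective on a Borel set of full measure, so $\theta=\frac12$ $m_0$-a.e. The claim is proved.

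By Proposition~\ref{repr}, the solution of \eqref{MFG} is therefore unique. Suppose that a measurable selection $\Psi$ of solutions of \eqref{ODE} carried $m_0$ to $\bar m(T)$. By Lemma~\ref{synthesis}, the claim would apply to $\Psi_\#m_0$ and give $\Psi_\#m_0=\bar\eta$. This is impossible, since $\bar\eta$ gives two distinct trajectories the weight $\frac12$ at almost every initial point.
\end{proof}

\begin{remark}\rm
If $N=1$ and \eqref{osgood} fails, take $w=0$ on $[0,T/3]$, $G=0$, and keep Step 3. Then every solution is singular for an interval of times, and \eqref{ODE} has several solutions from every point of the support of $m_0$.
\end{remark}

\begin{remark}\rm
The explicit dependence of $F$ on $t$ is not essential, if one allows $F$ to depend on $m$. Multiply the costs by a cut-off function $\varphi(x)$ equal to $1$ on a large ball. Put half of the mass far outside the support of $\varphi$, with a nonzero mean of $v_1$. In point 2, take $G[m]=\varphi\,k*(\varphi m-\frac12\bar m(T))$. By Lemma~\ref{basic}, each group stays in its own region, and the distant agents follow $v(t)=v(0)\cosh(T-t)/\cosh T$. In every solution, $\int(1-\varphi)v_1\,dm(t)$ is then the same strictly monotone function of $t$. So the time variable in $F$ can be replaced by a continuous function of $m$.
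\end{remark}

\end{document}
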